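\documentclass{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\E}{\mathbb{E}}

\title{Exact Constraints on the Ridge Effect from a BFKL Ladder: Leading Logarithms, Saturation and the NLL Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent Monte Carlo study found no near-side ridge among minijets from a leading-logarithmic (LL) BFKL ladder. It left open the effect of saturation and of next-to-leading (NLL) corrections. We treat the problem analytically. At LL we prove that the two-minijet correlation rises monotonically from $\Delta\phi=0$ to $\Delta\phi=\pi$, at all momenta and rapidities, whenever the unintegrated gluon distributions fall with transverse momentum. For saturated distributions, which do not, we exclude a ridge above an explicit momentum threshold and show that the factorized cross section can have one at low momentum. With the NLL kernel and leading-order vertices we exclude a ridge at large rapidity separation for all $\alpha_sN_c/\pi\le1/4$. For smooth falling distributions and small enough coupling we exclude it at every separation.
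\end{abstract}

\section{Introduction}

Two particles far apart in rapidity can only have been correlated early in a collision, so their angular distribution probes the initial dynamics. In 2010, CMS observed an excess of such pairs at small azimuthal separation in high-multiplicity proton-proton events~\cite{CMS}. This near-side ridge was already familiar from heavy-ion collisions. In small systems it has been attributed to hydrodynamic flow and to gluon correlations in the Color Glass Condensate, and its origin is still debated~\cite{NZ,Dumitru}.

The simplest source of long-range correlations in high-energy QCD is a single Balitsky-Fadin-Kuraev-Lipatov (BFKL) ladder~\cite{BFKL}. Levin and Rezaeian argued that the ridge requires two ladders~\cite{LR}. Dusling and Venugopalan evaluated one ladder numerically with saturated gluon distributions and noted a slight near-side depletion~\cite{DV}; see also Ref.~\cite{KLM}. Cal\'e, Chachamis and Sabio Vera simulated the LL ladder with {\tt BFKLex} and saw no ridge for minijet thresholds of 5 and 10 GeV~\cite{CCS}. They asked whether NLL corrections or saturation would alter this outcome.

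On the analytic side, Prygarin, Madjuogang Sandeu and Shekh Yusuf have shown that the LL Green's function is a positive mixture of Poisson kernels in the azimuthal angle~\cite{PMS}. This rules out a ridge between the two outermost jets. It does not settle the case of minijets inside the ladder, whose momenta are differences of $t$-channel momenta, and we shall see that such pairs can peak on the near side. The same authors show that the probabilistic description fails for the fixed-order NLL kernel.

In this work we establish four results for minijets anywhere in the ladder. The first excludes a ridge of any size at LL for falling gluon distributions. The second excludes it for saturated distributions above a computable threshold, and the third shows that some threshold is necessary. The fourth concerns the NLL kernel.

Section 2 sets up the cross section and the tools we need. Section 3 contains the results and their proofs. The Conclusion states what remains open.

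\section{BFKL and the two-minijet distribution}

The correlation function is $C=S/B$, where $S$ and $B$ are the same-event and mixed-event pair distributions. By rotational invariance $B$ is independent of $\Delta\phi$, and so is the contribution to $S$ of two independent ladders. We therefore study $S$ for one ladder. A ridge requires $S$ to fall as $\Delta\phi$ moves away from zero.

Select two emissions with momenta $\vec p_1,\vec p_2$ and rapidity separation $\Delta y=y_1-y_2>0$ in the iterative solution of the BFKL equation~\cite{Schmidt}. Summing over all other emissions gives, as in Eq.~(5) of Ref.~\cite{DV},
\begin{equation}\label{S}
S=\int d^2q\,d^2q'\;F_A\big((\vec q+\vec p_1)^2\big)\,f(\vec q,\vec q\,',\Delta y)\,F_B\big((\vec q\,'-\vec p_2)^2\big).
\end{equation}
We have dropped a positive factor proportional to $1/(p_1^2p_2^2)$. Here $f$ is the gluon Green's function and $F_{A,B}$ are the unintegrated gluon distributions. For a purely linear ladder with impact factor $\Phi_A$,
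\begin{equation}\label{F}
F_A(k^2)=\int_{y_A>y_1} dy_A\int d^2k_A\,\Phi_A(k_A^2,y_A)\,f(\vec k_A,\vec k,y_A-y_1),
\end{equation}
and similarly for $F_B$. As in Refs.~\cite{DV,KLM}, we include saturation through the shape of $F_{A,B}$. Throughout we assume that, for some $\epsilon>0$,
\begin{equation}\label{adm}
0\le F_{A,B}(k^2)\le {\rm const}\times k^{-1}\min(k^{\epsilon},k^{-\epsilon}).
\end{equation}

Write $\ab=\alpha_sN_c/\pi$, $\tau=\ab\Delta y$, $\varphi=\pi-\Delta\phi$ and $x=\cos\varphi$. Note that $x$ increases with $\Delta\phi$ on $[0,\pi]$. Measuring angles from $-\vec p_1$ and $\vec p_2$ respectively, the two ends of Eq.~\eqref{S} are the square-integrable functions
\[
u_q(\theta)=F_A(p_1^2+q^2-2p_1q\cos\theta),\qquad v_q(\theta)=F_B(p_2^2+q^2-2p_2q\cos\theta).
\]
Let $U_n(\nu),V_n(\nu)$ be their components in the orthonormal basis $(q^2)^{i\nu-1/2}e^{in\theta}/(\pi\sqrt2)$. At LL, $f$ is diagonal with eigenvalue $e^{\tau\chi_0}$, where
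\[
\chi_0(n,\nu)=2\psi(1)-2\,{\rm Re}\,\psi\Big(\frac{|n|+1}{2}+i\nu\Big).
\]
In terms of Chebyshev polynomials,
\begin{equation}\label{harm}
S=s_0+2\sum_{n\ge1}s_nT_n(x),\qquad s_n=\int d\nu\,\overline{U_n}V_n\,e^{\tau\chi_0}.
\end{equation}
Since $|T_n'|\le n^2$ on $[-1,1]$,
\begin{equation}\label{slope}
\Big|\frac12\frac{dS}{dx}-s_1\Big|\le\sum_{n\ge2}n^2|s_n|.
\end{equation}

\paragraph{The LL Green's function.}
We use the representation of Ref.~\cite{PMS} in the following form. Let $*$ denote convolution on the circle with measure $d\theta/2\pi$. The Poisson kernel
\[
P_r(\theta)=\sum_n r^{|n|}e^{in\theta}=\frac{1-r^2}{1+r^2-2r\cos\theta}
\]
obeys $P_r*P_{r'}=P_{rr'}$. Let $\{\rho_i\}$ be a Poisson point process on the real line with intensity $\tau\,d\rho/\sinh|\rho|$. Set $X=\sum_i\rho_i$ and $R=\exp(-\sum_i|\rho_i|)$, so that $0<R<1$ almost surely. Then
\begin{equation}\label{levy}
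(fv)_q=e^{4\tau\ln2}\;\E\big[e^X\,P_R*v_{qe^X}\big].
\end{equation}
On a basis function this is Campbell's formula,
\[
\E\big[R^{|n|}e^{2i\nu X}\big]=\exp\Big(-\tau\int d\rho\,\frac{1-e^{-|n\rho|+2i\nu\rho}}{\sinh|\rho|}\Big)=e^{\tau(\chi_0-4\ln2)}.
\]
Equation~\eqref{S} becomes
\begin{equation}\label{mix}
S=2\pi e^{4\tau\ln2}\;\E\int_0^\infty q\,dq\;e^X\,\big(u_q*P_R*v_{qe^X}\big)(\varphi).
\end{equation}

\paragraph{A property of convolutions.}
Regard an even function on the circle as a function of the cosine of the angle, and let $D$ be the derivative in that variable. Let $\mathcal M_j$ be the class of bounded even functions with $Dg,\dots,D^jg\ge0$ in the sense of distributions. Clearly $P_r\in\mathcal M_j$ for all $j$.

{\it Each class $\mathcal M_j$ is closed under convolution.} This follows from the dimension-hopping identity of Beatson and zu Castell~\cite{BzC},
\begin{equation}\label{hop}
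D^j(g*h)=\frac{1}{2^jj!}\,(D^jg)\star(D^jh),
\end{equation}
where $\star$ is the convolution of zonal functions on the sphere $S^{2j+1}$ with normalized measure. To check Eq.~\eqref{hop} for polynomials, note that $D^j(2T_n)=2^jj!\,Z_{n-j}$. Here $Z_l=\frac{l+j}{j}C_l^{(j)}$ are the zonal projectors, which obey $Z_l\star Z_{l'}=\delta_{ll'}Z_l$. Since $\star$ preserves positivity, closure holds for polynomials. Any element of $\mathcal M_j$ is almost everywhere a bounded limit of its Bernstein polynomials, which lie in $\mathcal M_j$. This gives the general case.

\paragraph{The NLL kernel.}
For $n\ge1$, the scale-invariant part of the NLL kernel~\cite{NLL} in the $\overline{\rm MS}$ scheme has eigenvalue $\ab^2\chi_1$~\cite{KL}. Equations (11)--(13) of Ref.~\cite{SVS} can be written as
\[
\chi_1=\kappa\chi_0-\bar\beta\chi_0^2+r_n,\qquad
\kappa=\frac{4-\pi^2+5\beta_0/N_c}{12},\qquad \bar\beta=\frac{\beta_0}{8N_c},
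\]
with $\beta_0=(11N_c-2n_f)/3$ and
\begin{align}\label{rn}
r_n={}&\tfrac32\zeta_3+\delta_{n2}\,d(\nu)+{\rm Re}\sum_{m\ge1}\Big[-\frac1{z_m^3}+(-1)^m\frac{\psi'(m)-\psi'(m+n)}{z_m}\nonumber\\
&\qquad+\frac{b_m+b_{m+n}}{z_m}+(-1)^m\frac{\psi(m+n)-\psi(m)}{z_m^2}\Big].
\end{align}
Here $z_m=m+\frac{n-1}2+i\nu$, $b_m=\sum_{j\ge0}(-1)^j/(m+j)^2$ and
\[
d(\nu)=\Big(1+\frac{n_f}{N_c^3}\Big)\frac{\pi^2(1+4\nu^2)\sinh\pi\nu}{256\,\nu(1+\nu^2)\cosh^2\pi\nu}.
\]
We take $N_c=3$ and $n_f\le5$, so that $\kappa>0.575$ and $\bar\beta>0.319$.

The rest of the NLL kernel is the running-coupling term $-\ab^2\bar\beta\{L,\chi_0\}$, where $L=\ln(q^2/\mu^2)$. As is customary at this accuracy~\cite{IP}, we keep it to first order. With leading-order emission vertices, the harmonics are then
\begin{equation}\label{snll}
s_n=\int d\nu\,e^{\tau\Omega}\big[\overline{U_n}V_n-\ab\bar\beta\,\tau\chi_0W_n\big],\qquad\Omega=\chi_0+\ab\chi_1,
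\end{equation}
where $W_n=\overline{(LU)_n}V_n+\overline{U_n}(LV)_n$. Setting $\ab=0$ at fixed $\tau$ returns the LL expression.

\section{Results and Discussion}

Our statements are differential in the momenta and rapidities. They therefore survive integration over any bins inside their range of validity.

\paragraph{Result 1 (leading logarithms).}
{\it Let $F_A$ and $F_B$ be nonincreasing. At LL, $S$ is nondecreasing in $\Delta\phi$ on $[0,\pi]$ for all $p_1$, $p_2$ and $\Delta y$. In Eq.~\eqref{F}, the hypothesis holds at every energy if the impact factors are nonincreasing in $k^2$.}

\medskip\noindent{\it Proof.}
For almost every $q$, both $u_q$ and $v_q$ lie in $\mathcal M_1$. So does the triple convolution in Eq.~\eqref{mix}, and its weight is positive. This proves the first claim. On an isotropic function, Eq.~\eqref{levy} reads
\begin{equation}\label{dil}
(f\Phi)(k^2)=e^{4\tau\ln2}\,\E\big[e^X\Phi(k^2e^{2X})\big].
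\end{equation}
This is a positive superposition of dilations, so it preserves monotonicity. $\square$

\medskip
The standard jet impact factor is $\Phi_A\propto x_Ag_{\rm eff}(x_A)/(k_A^2+m^2)$, with $x_A=k_Ae^{y_A}/\sqrt s$ and an infrared regulator $m$. It qualifies whenever the effective parton distribution $x_Ag_{\rm eff}(x_A)$, at a fixed factorization scale, falls with $x_A$. If one member of the pair is an outermost jet, its end of Eq.~\eqref{S} is a delta function. Then $S$ is proportional to Eq.~\eqref{levy} itself and the conclusion is unchanged. It therefore holds for the sum over all pairs in the event.

The first claim does not rely on scale invariance. Suppose each emission between the two minijets has a nonnegative weight that is nonincreasing in the emitted transverse momentum. The weights and the nonnegative virtual factors may depend arbitrarily on the rapidities and on the moduli of the $t$-channel momenta. With these held fixed, each term of the iterative solution is a convolution of elements of $\mathcal M_1$. With a smooth infrared regulator, this covers a frozen running coupling, the kinematical constraint~\cite{KMS} and an absorptive saturation boundary~\cite{MT} in $f$.

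More can be said if $F_A$ and $F_B$ are positive superpositions of propagators $1/(k^2+m^2)$, a class that Eq.~\eqref{dil} also preserves. Then $u_q$, $v_q$ and hence $S$ are positive mixtures of Poisson kernels. The averages $\mathcal C_n=\langle\cos n\varphi\rangle$ are thus the moments of a probability measure on $[0,1]$, and
\[
\mathcal C_1^2\le\mathcal C_2\le\mathcal C_1,\qquad \mathcal C_2^2\le\mathcal C_1\mathcal C_3 .
\]
The ladder does produce a positive $\cos2\Delta\phi$ harmonic, but always together with negative odd harmonics that remove the near-side peak.

We now turn to saturation. The dipole gluon distribution vanishes at $k=0$ and peaks near the saturation scale $Q_s$, so Result 1 does not apply to it. Write $t=k^2$. We say that $F$ {\it has threshold} $p_*=\max(\sqrt2K,4k_0)$ if there are $0<k_0<K$ with the following properties.
\begin{enumerate}
\item[(a)] For $t\ge K^2$, $F$ is $C^3$ with $F'\le0$, $F''\ge0$ and $F'''\le0$.
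\item[(b)] Let $\tilde F$ equal $F$ for $t\ge K^2$, and the second-order Taylor polynomial of $F$ at $K^2$ for $t<K^2$. Put $h=\tilde F(0)$. Then $F\ge\tilde F$ for $k_0\le k\le K$, and
\begin{equation}\label{crit}
\int_{k_0}^K dk\,\big[F(k^2)-\tilde F(k^2)\big]\ge14\,h\,k_0 .
\end{equation}
\end{enumerate}
Nothing beyond Eq.~\eqref{adm} is assumed for $k<k_0$.

\paragraph{Result 2 (saturation).}
{\it If $p_1$ and $p_2$ are at or above thresholds of $F_A$ and $F_B$ respectively, then at LL $S$ is nondecreasing in $\Delta\phi$ on $[0,\pi/3]$ for every $\Delta y$.}

\medskip\noindent{\it Proof.}
By Eq.~\eqref{mix} it suffices to treat $u_q*P_R*v_{q'}$ at fixed $R$, $q\neq p_1$ and $q'\neq p_2$. Split $u_q=\tilde u+g_A$ and $v_{q'}=\tilde v+g_B$ according to $F=\tilde F+(F-\tilde F)$. By (a), $\tilde u,\tilde v\in\mathcal M_3$, so $\tilde u*P_R*\tilde v$ is nondecreasing in $x$. We show the same for the other three terms when $\xi\equiv\cos\Delta\phi=-x\ge1/2$.

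{\it Step 1: the shape of $g$.} At either end,
\[
k^2=(q-p\cos\theta)^2+p^2\sin^2\theta=(p-q)^2+\sigma^2,\qquad\sigma=2\sqrt{pq}\,\sin(\theta/2),
\]
and $k>p$ for $\theta\ge\pi/2$. Since $p\ge\sqrt2K$, $g$ vanishes for $\theta>\pi/4$. Let $\theta_0$ be the angle at which $k=k_0$, with $\theta_0=0$ if $|p-q|\ge k_0$. Then $\sin\theta_0\le1/4$, so $\theta_0<\pi/12$. We have $g\ge-h$ below $\theta_0$ and $g\ge0$ above it.

If $\theta_0>0$, then $\sqrt{pq}\,\theta_0\le1.003\,\sigma(\theta_0)\le1.003\,k_0$. Also $dk\le d\sigma\le\sqrt{pq}\,d\theta$. Equation~\eqref{crit} therefore gives
\begin{equation}\label{mass}
\int_{\theta_0}^{\pi/4}g\,d\theta\ge13.9\,h\theta_0,
\end{equation}
which holds trivially if $\theta_0=0$.

{\it Step 2: terms with one factor $g$.} These have the form $g*w$, where $w=P_R*\tilde v$ or $P_R*\tilde u$ is smooth and lies in $\mathcal M_3$. Define
\begin{align*}
M(\theta)&=\frac12\int_{-1}^1 ds\;w'(\cos\varphi\cos\theta+s\sin\varphi\sin\theta)\\
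&=\frac{w(\cos(\varphi-\theta))-w(\cos(\varphi+\theta))}{2\sin\varphi\sin\theta}.
\end{align*}
Differentiating the second form shows that
\[
D(g*w)=\frac1\pi\int_0^{\pi/4}gH\,d\theta,\qquad H=\frac{d}{d\theta}\big(M\sin\theta\big).
\]
The first form shows that $M\ge0$ and that
\[
\frac{dM}{d\theta}=\frac12\int_{-1}^1ds\;(\xi\sin\theta+s\sin\varphi\cos\theta)\,w''\ge0\qquad(0\le\theta\le\pi/2),
\]
because $w''$ is nonnegative and nondecreasing. On this interval,
\begin{equation}\label{low}
H(\theta)\ge M(\theta)\cos\theta\ge H(0)\cos\theta\ge0 .
\end{equation}
Using Eq.~\eqref{mass},
\[
\int_0^{\pi/4}gH\,d\theta\ge M(\theta_0)\Big[-h\sin\theta_0+\frac{13.9}{\sqrt2}\,h\theta_0\Big]\ge0 .
\]

{\it Step 3: the term $g_A*P_R*g_B$.} Up to a positive factor, $P_R$ is $w=1/(a-x)$ with $a>1$. With $H$ built from this $w$,
\[
D(g_A*w*g_B)=\frac1{\pi^2}\int_0^{\pi/4}\!\!d\theta\int_0^{\pi/4}\!\!d\theta'\,g_A(\theta)\,g_B(\theta')\,J,
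\]
where $J=\frac12[H(\theta+\theta')+H(|\theta-\theta'|)]$. By Eq.~\eqref{low}, $J\ge H(0)\cos\theta\cos\theta'\ge H(0)/2$.

For an upper bound, put $c=\cos\theta\geq0$ and $E=(a+\xi)^2$. Then
\[
\frac1{EM}=1-\frac{2a\xi(1-c)+1-c^2}{E},\qquad
\frac{H(\theta)}{H(0)}=c\,EM+2(1-c^2)\frac{a\xi+c}{E}(EM)^2 .
\]
Both $a/E$ and $1/E$ decrease with $a$ for $a\ge1\ge\xi$. The ratio is therefore at most its value at $a=1$, which in turn decreases with $\xi$:
\[
\frac{H(\theta)}{H(0)}\le\Big(\frac{1+\xi}{c+\xi}\Big)^2\Big[c+\frac{2(1-c^2)}{c+\xi}\Big]\le\frac{9(4+c-2c^2)}{(1+2c)^3}.
\]
This is at most $4.5$ for $\theta\le\pi/3$ and at most $2.38$ for $\theta\le\pi/4$. Hence $J\le3.44\,H(0)$ if either angle is below $\pi/12$, which is the case wherever $g_A$ or $g_B$ is negative.

Let $I^\pm$ be the integrals of the positive and negative parts of $g$ over $[0,\pi/4]$. Equation~\eqref{mass} gives $I^+\ge13.9\,I^-$. The double integral is at least
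\[
H(0)\Big[\tfrac12I_A^+I_B^+-3.44\,(I_A^+I_B^-+I_A^-I_B^+)\Big]\ge H(0)\,I_A^+I_B^+\Big[\frac12-\frac{6.88}{13.9}\Big]\ge0.\quad\square
\]

A finite threshold exists for every $F$ that is positive and has the derivative signs in (a) above some $k_0$. Indeed, Taylor's theorem gives $F\ge\tilde F$ between $k_0$ and $K$. The bounds $t|F'(t)|\le2F(t/2)$ and $tF''(t)\le2|F'(t/2)|$ show that $h\to0$ as $K\to\infty$, so Eq.~\eqref{crit} holds for large $K$. We give three explicit cases. In the first two, the unit of momentum is $Q_s$, defined as the position of the maximum of $F$.

\begin{itemize}
\item For the Golec-Biernat--W\"usthoff shape~\cite{GBW}, $F=te^{-t}$, take $K=3$ and $k_0=1/4$. Then $h=364.5\,e^{-9}<0.045$. We have $F>h$ on $k_0^2\le t\le3$ and $F'''\le0$ for $t\ge3$, so $F\ge\tilde F$ above $k_0$. Since $F>0.25$ for $0.6\le k\le1.4$, the integral in Eq.~\eqref{crit} exceeds $0.164$, while $14hk_0<0.158$. There is no ridge for $p_{1,2}\ge4.3\,Q_s$.

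\item For $F=t/(1+t)^2$, which has a perturbative tail, take $K=7$ and $k_0=0.27$. Then $\tilde F\le(1+z+z^2)/50\le0.06$ below $K$, with $z=1-k^2/49$, and $F\ge\tilde F$ follows as before. The integral exceeds $0.637-0.308$, while $14hk_0<0.23$. There is no ridge for $p_{1,2}\ge10\,Q_s$.

\item For a sharp cut, $F=\Theta(t-1)/t$, take $K=8.4$ and $k_0=1$. The integral is at least $1-3.2/K$, which exceeds $14hk_0=42/K^2$. There is no ridge above twelve times the cut.
\end{itemize}
These constants are not optimal, but some threshold is unavoidable.

\paragraph{Result 3 (a near-side maximum at low momentum).}
{\it Let $F_A(t)=te^{-t}$ and $F_B(t)=F_A(e^{-2\Lambda}t)$, and fix any $\tau_{\max}$. If $\Lambda$ is large enough, then for all sufficiently small $p_1,p_2$ the LL distribution $S$ is strictly decreasing in $\Delta\phi$ on $[0,\pi]$ for every $\tau\le\tau_{\max}$.}

\medskip\noindent{\it Proof.}
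As $p_1\to0$, $\partial_\theta u/p_1$ converges in $L^2$ to $2q\sin\theta\,F_A'(q^2)$, which contains only $|n|=1$. The same holds for $v$. Since $\chi_0\le0$ for $n\ge1$, the Cauchy-Schwarz inequality gives $\sum_{n\ge2}n^2|s_n|=o(p_1p_2)$ uniformly in $\tau$. From $\int dt\,t^{-i\nu}F_A'(t)=i\nu\,\Gamma(1-i\nu)$ we obtain, also uniformly,
\begin{align*}
\frac{s_1}{p_1p_2}&\to\frac12\int d\nu\,\nu^2|\Gamma(1+i\nu)|^2e^{\tau\chi_0(1,\nu)+2i\nu\Lambda}\\
&=-\pi e^{-2\Lambda}\int_{{\rm Re}\,z=1}\frac{dz}{2\pi i}\,\frac{A(z)}{z}\,e^{\tau/z+2\Lambda z}.
\end{align*}
Here $z=1+i\nu$ and
\[
A(z)=(1-z)^2\,\Gamma(1+z)\Gamma(2-z)\,e^{\tau[2\psi(1)-\psi(1+z)-\psi(2-z)]}=\sum_{j\ge0} A_jz^j .
\]
The function $A$ is analytic for $-1<{\rm Re}\,z<2$ and decays exponentially in the imaginary direction. Moreover $A_0=e^{-\tau}$ and $|A_j|\le{\rm const}\times2^j$.

Shift the contour to ${\rm Re}\,z=-1/2$, where the integral is $O(e^{-\Lambda})$. The residue at $z=0$ is
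\[
\sum_{j\ge0}A_j\Big(\frac{\tau}{2\Lambda}\Big)^{j/2}I_j\big(\sqrt{8\tau\Lambda}\big)=I_0\big(\sqrt{8\tau\Lambda}\big)\big[e^{-\tau}+O(\Lambda^{-1/2})\big],
\]
since the modified Bessel functions obey $0\le I_j\le I_0$. All estimates are uniform on $[0,\tau_{\max}]$, and $I_0\ge1$. For large fixed $\Lambda$, the limit of $s_1/(p_1p_2)$ is therefore negative and bounded away from zero. Equation~\eqref{slope} gives $dS/dx<0$. $\square$

\medskip
Positivity of the Green's function alone thus does not forbid a ridge. We do not propose this example as an explanation of the data. The modulation is of order $p_1p_2$, and below $Q_s$ multiple scattering corrects Eq.~\eqref{S} itself~\cite{JMK}.

We finally consider the NLL kernel, for which Eq.~\eqref{levy} is unavailable. The distributions $F_{A,B}$ are held fixed as $\Delta y$ grows. We choose the renormalization scale $\mu$ so that $W_1(0)=0$; the proof shows that this determines it.

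\paragraph{Result 4 (NLL kernel).}
{\it Let $S$ have the harmonics \eqref{snll}. Assume only Eq.~\eqref{adm} and that $\int_{k<p_1}d^2k\,F_A$ and $\int_{k<p_2}d^2k\,F_B$ are nonzero.
\begin{enumerate}
\item[(i)] There is a $\tau_0$, depending on $F_{A,B}$ and $p_{1,2}$, such that $S$ is strictly increasing in $\Delta\phi$ on $[0,\pi]$ for all $\tau\ge\tau_0$ and all $0\le\ab\le1/4$.
\item[(ii)] Suppose in addition that both distributions are $C^1$ on $[0,\infty)$ with $0<-F'(t)\le{\rm const}\times(1+t)^{-3/2}$. Then there is an $\bar\alpha_0>0$, depending on the same data, such that the conclusion holds at every $\Delta y$ for $\ab\le\bar\alpha_0$.
\end{enumerate}}

\noindent{\it Proof.}
The stability of the nonzero conformal spins at NLL was seen numerically in Ref.~\cite{SVS}. We need bounds valid for all $n$ and $\nu$, and we claim that for $\ab\le1/4$
\begin{equation}\label{gap}
\Omega(1,\nu)\le\frac{\chi_0(1,\nu)}{60},\qquad \Omega(n,\nu)\le\chi_0(n,\nu)+1<-\frac15\quad(n\ge2).
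\end{equation}

{\it Step 1: the eigenvalue for $n=1$.} The $b_m$ are positive and decreasing, with $b_m+b_{m+1}=1/m^2$. The summand in Eq.~\eqref{rn} becomes
\[
-\frac1{z_m^3}+\frac{1+(-1)^m}{m^2z_m}+\frac{(-1)^m}{mz_m^2}.
\]
At $\nu=0$ it sums to $-\frac32\zeta_3$, which reproduces the known zero $\Omega(1,0)=0$. Put $c_m=m^2/(m^2+\nu^2)$. The real parts of $m/z_m$, $m^2/z_m^2$ and $m^3/z_m^3$ are $c_m$, $c_m(2c_m-1)$ and $c_m^2(4c_m-3)$. Subtracting the value at $\nu=0$ term by term gives
\[
r_1=\sum_{m\ \rm odd}\frac{1-c_m}{m^3}(4c_m^2+3c_m+2)+\sum_{m\ \rm even}\frac{1-c_m}{m^3}(4c_m^2-c_m-2).
\]
Since $\chi_0(1,\nu)=-2\sum_m(1-c_m)/m$, we have $|r_1|\le\frac92|\chi_0|$. Therefore
\[
\Omega\le\chi_0\big[1-\ab(\tfrac92-\kappa)\big]\le\chi_0/60 .
\]
The same expressions give $\Omega(1,\nu)\ge-{\rm const}\times\nu^2$ for $|\nu|\le1$, uniformly in $\ab$.

{\it Step 2: the eigenvalue for $n\ge2$.} Now $|z_m|\ge{\rm Re}\,z_m\ge m+\frac12$. We bound the four sums in Eq.~\eqref{rn} from above, in order.
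\begin{itemize}
\item The first is at most $\sum_m(m+\frac12)^{-3}=7\zeta_3-8<0.415$.
\item In the second, the term $m=1$ is negative. Using $\psi'(m)\le1/(m-\frac12)$, the rest is at most $\sum_{m\ge2}(m^2-\frac14)^{-1}=2/3$.
\item The third is at most $\sum_m[m^2(m+\frac12)]^{-1}=\pi^2/3-8+8\ln2<0.836$.
\item By convexity, $\psi(m+n)-\psi(m)\le\frac n2\big(\frac1m+\frac1{m+n-1}\big)\le{\rm Re}\,z_m/m$. So the fourth is at most $\sum_m[m(m+\frac12)]^{-1}=4-4\ln2<1.228$.
\end{itemize}
The inequalities $\tanh(\pi\nu)/\nu\le\pi$ and $1+4\nu^2\le\cosh\pi\nu$ give $d(\nu)<0.144$. With $\frac32\zeta_3<1.804$, we find $r_n<5.1$. On the other hand $\chi_0(n,\nu)\le\chi_0(2,0)=4\ln2-4<-1.227$, so $\kappa\chi_0-\bar\beta\chi_0^2<-1.18$. Hence $\chi_1<4$, which completes the proof of Eq.~\eqref{gap}.

{\it Step 3: the higher harmonics.} From $\psi(\frac{n+1}2)>\ln\frac n2$ we get $n^2e^{\chi_0+1}<4$. Also $|\chi_0|e^{\chi_0+1}\le1$. By Eq.~\eqref{adm}, $u$, $v$, $Lu$ and $Lv$ are square integrable. Equation~\eqref{gap} and the Cauchy-Schwarz inequality then give, for $\tau\ge2$,
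\begin{equation}\label{high}
\sum_{n\ge2}n^2|s_n|\le{\rm const}\times\tau\,e^{-\tau/5}.
\end{equation}

{\it Step 4: the first harmonic.} By Eq.~\eqref{adm}, the integrals defining $U_1$, $V_1$ and $W_1$ converge absolutely, so these functions are continuous in $\nu$. At $\nu=0$, $u$ is projected on $\cos\theta/q$, a component of the two-dimensional Coulomb field $\vec q/q^2$. Gauss's law yields
\[
U_1(0)=\frac{1}{\pi\sqrt2\,p_1}\int_{k<p_1}d^2k\,F_A(k^2)>0,
\]
whatever the shape of $F_A$. Likewise $V_1(0)>0$. The condition $W_1(0)=0$ is thus a linear equation for $\ln\mu^2$ with nonzero coefficient.

Choose $0<\delta\le1$ such that ${\rm Re}\,\overline{U_1}V_1\ge\frac12U_1(0)V_1(0)$ for $|\nu|\le\delta$. By Step 1, this interval contributes at least a positive constant times $\tau^{-1/2}$ to the first term of Eq.~\eqref{snll} at large $\tau$. The region $|\nu|>\delta$ is exponentially small. The second term is bounded in modulus by
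\[
{\rm const}\times\int d\nu\,|W_1|\,e^{\tau\chi_0(1,\nu)/120}=o(\tau^{-1/2}),
\]
because $W_1$ is integrable, continuous and zero at $\nu=0$. Thus $s_1$ exceeds a positive constant times $\tau^{-1/2}$ at large $\tau$, uniformly in $\ab$. Equations~\eqref{slope} and \eqref{high} prove (i).

{\it Step 5: proof of (ii).} It remains to treat $0\le\tau\le\tau_0$. We have $|\partial_\theta u|\le2p_1k\,|F_A'(k^2)|$, so $\partial_\theta u$ and $L\partial_\theta u$ are square integrable, and similarly for $v$. Hence $\sum_nn^2\int d\nu\,(|U_nV_n|+|W_n|)$ is finite. By Eq.~\eqref{gap}, $e^{\tau\Omega}$ and $\tau|\chi_0|e^{\tau\Omega}$ are uniformly bounded for $n\ge1$. By dominated convergence, $dS/dx$ is jointly continuous in $(x,\tau,\ab)$ on $[-1,1]\times[0,\tau_0]\times[0,\frac14]$.

At $\ab=0$ we may use Eq.~\eqref{mix}, omitting $P_R$ if $\tau=0$. The functions $Du_q$, $DP_R$ and $Dv_q$ are continuous and strictly positive. By Eq.~\eqref{hop}, the derivative of their convolution is strictly positive on $[-1,1]$. Fatou's lemma, applied to difference quotients, gives $dS/dx>0$. By compactness this persists for small $\ab$. $\square$

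\medskip
The $n=0$ harmonic, which carries the known instability of the NLL series, does not affect $dS/dx$. This is why the argument needs no collinear resummation.

\section{Conclusion}

We have shown that the absence of a ridge in a single LL BFKL ladder is exact for falling gluon distributions, at all energies and for all pairs of minijets. With saturated distributions it persists above a threshold, which is at most $4.3\,Q_s$ for the Golec-Biernat--W\"usthoff shape, and it can fail at low momentum. The NLL kernel cannot generate a ridge that extends to arbitrarily large rapidity separation for $\ab\le1/4$. At small coupling, with smooth falling distributions, it generates none at any separation.

These results concern the parton-level cross section \eqref{S}. They do not include jet clustering, hadronization, next-to-leading emission vertices or correlations between ladders, and we have not evaluated $\tau_0$ or $\bar\alpha_0$. Reference~\cite{CCS} regulates the outermost jets with a sharp cut, so that its impact factors are not monotonic. Result 4(i) covers such a cut at large $\Delta y$, but for minijets close to the cut at moderate $\Delta y$ the evidence remains numerical. The main open problem is to extend Result 4 to all rapidity separations at realistic coupling, with the vertex corrections included.

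\end{document}
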